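\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}

\begin{document}

\title{The size of strongly anti-Urysohn spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Hausdorff space with at least two non-isolated points is strongly anti-Urysohn (SAU) if any two of its infinite closed subsets meet. Such a space has at most $2^{2^{\mathfrak c}}$ points. Juh\'asz, Shelah, Soukup and Szentmikl\'ossy constructed one with $2^{\mathfrak c}$ points and asked whether there can be a larger one.

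We show that the answer is independent of ZFC, relative to a huge cardinal. Our main result is that a SAU space with $2^{2^{\mathfrak c}}$ points can be forced, and that GCH can hold in the extension. The proof resembles a recursion of Kwela and Lesner in which ideal limits and separating coordinates are chosen together. In the other direction, a suitable dense ideal makes $2^{\mathfrak c}$ an upper bound.

We also answer two further questions of the same four authors: there are crowded SAU spaces in ZFC, and the known bound on the free set number of the $G_\delta$-modification of a Hausdorff space can be attained.
\end{abstract}

\maketitle

\section{Introduction}

Notation and terminology not explained here are collected in Section \ref{sec:prelim}.

\begin{definition}[\cite{JSS}]
A Hausdorff space is \emph{strongly anti-Urysohn} (SAU) if it has at least two non-isolated points and any two of its infinite closed subsets intersect.
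\end{definition}

This is a Bolzano--Weierstrass property for pairs of sequences. In a SAU space any two injective sequences converge, along suitable ideals on $\omega$, to one and the same point (see Proposition \ref{prop:basic}). The property makes points hard to separate, and this limits their number. We study how large a SAU space can be.

SAU spaces were introduced by Juh\'asz, Soukup and Szentmikl\'ossy in \cite{JSS}. They proved that every SAU space has cardinality at most $2^{2^\cc}$, but their examples needed extra axioms and had cardinality at most $\cc$. Later Juh\'asz, Shelah, Soukup and Szentmikl\'ossy \cite{JSSS} used Kunen's weak P-points to construct in ZFC a locally countable SAU space of each infinite cardinality $\kappa=\kappa^\omega\le 2^\cc$. These spaces are scattered. Crowded SAU spaces of cardinality $\cc^+$ and $2^\cc$ were obtained in the same paper by forcing. As observed there, a locally countable SAU space cannot have more than $2^\cc$ points.

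There is a related result about free sequences. By \cite{JSSfree}, a Hausdorff space $X$ with free set number $F(X)=\omega$ satisfies $F(X_\delta)\le 2^{2^\cc}$, where $X_\delta$ is the $G_\delta$-modification of $X$. The spaces from \cite{JSSS} reach $F(X_\delta)=2^\cc$.

The following questions were left open in \cite{JSSS}.
\begin{itemize}
\item[(Q1)] Can a SAU space have cardinality greater than $2^\cc$?
\item[(Q2)] Is there a crowded SAU space in ZFC?
\item[(Q3)] Can $2^{2^\cc}$ be replaced by $2^\cc$ in the above bound on $F(X_\delta)$?
\end{itemize}

Our approach to (Q1) has a parallel in the work of Kwela and Lesner \cite{KL} on ideal versions of sequential compactness. In \cite[Theorem 5.1]{KL} they separate two such versions under CH by a space whose points are functions on a set of coordinates. A single recursion produces the coordinates together with \emph{promises}, that is, positive sets along which given sequences must converge. Every new coordinate has to converge along the earlier promises, and the earlier coordinates have to converge along every new promise. Thus the topology is built at the same time as the limits. In the ZFC construction of \cite{JSSS}, by contrast, disjoint neighborhoods are found at the end, inside a countable set, and this confines the method to $2^\cc$ points.

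We carry out a two-sided construction inside a forcing notion. Kwela and Lesner's treatment of countably many earlier promises rests on their preorder $\le_{BW}$ and the $P^+$ property, while we use an argument that handles $\cc$ many. Moreover, we let many promises share the same limits. As a result, $2^\cc$ limit points take care of all sequences in a set of cardinality $2^{2^\cc}$, and we get a SAU space of that cardinality (Theorem \ref{thm:main}). This answers (Q1) positively and (Q3) negatively.

Some extra assumption is needed here. We show that every SAU space carries a strong kind of splitting family (Proposition \ref{prop:split}). Consequently, in a model of Eskew all SAU spaces have at most $2^\cc$ points (Theorem \ref{thm:dense}). Hence the existence of a larger one is independent of ZFC, relative to a huge cardinal. The existence of one with exactly $2^{2^\cc}$ points is independent without any large cardinals (Corollary \ref{cor:independence}). Finally, a small change in the construction of \cite{JSSS} gives a positive answer to (Q2) (Theorem \ref{thm:core}). Section \ref{sec:last} lists some remaining problems.

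\section{Preliminaries}
\label{sec:prelim}

Throughout the paper,
\[
\lambda=2^\cc .
\]
Note that $\lambda^\omega=\lambda^\cc=\lambda$. We write $[M]^\omega$ for the family of countably infinite subsets of $M$ and $[M]^{\le\omega}$ for the family of all countable ones. Standard facts about forcing, including the $\Delta$-system lemma, can be found in \cite{KunenBook}.

\subsection{Ideals}

An ideal on $M$ is a nonempty family $\I$ of subsets of $M$ closed under subsets and finite unions. It is proper if $M\notin\I$, and countably complete if it is closed under countable unions. The subsets of $M$ not in $\I$ are called positive, and their family is denoted by $\I^+$.

An ideal $\I$ is \emph{$\mu$-dense} if there is $\cD\subseteq\I^+$ with $|\cD|\le\mu$ such that for each $Z\in\I^+$ some $D\in\cD$ satisfies $D\setminus Z\in\I$. An ideal $\I$ on $[\mu]^{\le\omega}$ is \emph{fine} if $\{E:\xi\notin E\}\in\I$ for all $\xi<\mu$. We will use the following special case of the results of Eskew.

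\begin{theorem}[\cite{Eskew}]
\label{thm:eskew}
Relative to a huge cardinal, it is consistent that $2^\omega=\omega_1$, $2^{\omega_1}=\omega_2$ and there is a proper, countably complete, fine, $\omega_2$-dense ideal on $[\omega_2]^{\le\omega}$.
\end{theorem}

In this model an almost huge cardinal is turned into $\omega_1$ by a subforcing of the L\'evy collapse, and then an inaccessible cardinal is L\'evy collapsed to become $\omega_3$. This gives the stated cardinal arithmetic.

\subsection{Weak P-points}

A free ultrafilter on a countable set $M$ is a \emph{weak P-point} if it is not in the closure of any countable set of other points of $\beta M\setminus M$. A \emph{copy} of an ultrafilter on $\omega$ is its image under an injection of $\omega$ into some set. We need three facts.
\begin{itemize}
\item[(W1)] There are $\lambda$ pairwise non-isomorphic weak P-points on $\omega$.
\item[(W2)] Copies of non-isomorphic ultrafilters are distinct. If a countable set $M$ belongs to a copy of a weak P-point, then the trace of this copy on $M$ is a weak P-point.
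\item[(W3)] If $u_0,u_1,\ldots$ are distinct weak P-points on $M$, then there are pairwise disjoint sets $B_n\in u_n$.
\end{itemize}
Kunen \cite{Kunen} proved that there are $\lambda$ weak P-points, and each isomorphism class has only $\cc$ members. This gives (W1). Item (W2) is immediate. For (W3), take $B'_n\in u_n$ belonging to no other $u_m$ and put $B_n=B'_n\setminus\bigcup_{m<n}B'_m$. By (W1) and (W2), every infinite subset of $\omega$ belongs to infinitely many weak P-points.

\subsection{Basics about SAU spaces}

A space is crowded if it has no isolated points, and locally countable if each point has a countable neighborhood. A sequence $(x_\alpha)_{\alpha<\gamma}$ is free if for each $\beta<\gamma$ the sets $\{x_\alpha:\alpha<\beta\}$ and $\{x_\alpha:\beta\le\alpha<\gamma\}$ have disjoint closures. The free set number $F(X)$ is the least infinite cardinal bounding the cardinalities of free sequences in $X$. The space $X_\delta$ is $X$ with the topology generated by its $G_\delta$ sets.

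The next facts are known (cf.\ \cite{JSS}), but we include the short proof.

\begin{proposition}
\label{prop:basic}
Let $X$ be a SAU space.
\begin{itemize}
\item[(a)] Every infinite subset of $X$ has infinitely many accumulation points.
\item[(b)] The intersection of countably many infinite closed subsets of $X$ is infinite.
\end{itemize}
\end{proposition}

\begin{proof}
We first show that, given an infinite $A\subseteq X$, every $x\in X$ has a neighborhood missing infinitely many points of $A$. Suppose this fails for $x$. Take a non-isolated $z\ne x$ and disjoint open sets $U\ni x$ and $U'\ni z$. The set $(A\cap U)\cup\{x\}$ is infinite and compact, hence closed. It is disjoint from the closed set $X\setminus U$, which is infinite because it contains $U'$. This is a contradiction. Applying the claim finitely many times, we get:
\begin{itemize}
\item[$(*)$] if $A\subseteq X$ is infinite and $K\subseteq X$ is finite, then $\overline{B}\cap K=\emptyset$ for some infinite $B\subseteq A$.
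\end{itemize}

(a): If the set $K$ of accumulation points of $A$ were finite, then the set $B$ from $(*)$ would be closed and discrete. It would split into two infinite closed sets.

(b): If two infinite closed sets $C,D$ had finite intersection, then $(*)$ for $A=C$ and $K=C\cap D$ would give an infinite closed set disjoint from $D$. So it suffices to consider a decreasing sequence $(C_n)_{n\in\omega}$ of infinite closed sets. Pick distinct points $x_n\in C_n$. All accumulation points of $\{x_n:n\in\omega\}$ lie in $\bigcap_nC_n$, and by (a) there are infinitely many of them.
\end{proof}

\section{A splitting property and upper bounds}
\label{sec:upper}

In this section we extract a combinatorial object from a SAU space and use it to bound the size of the space.

\begin{definition}
A family $\{W_E:E\in[\lambda]^{\le\omega}\}$ of subsets of a set $L$ is \emph{cone-splitting} if for every infinite $A\subseteq L$ there is $\xi<\lambda$ such that $A$ meets both $W_E$ and $L\setminus W_E$ whenever $\xi\in E$.
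\end{definition}

\begin{proposition}
\label{prop:split}
Every SAU space carries a cone-splitting family.
\end{proposition}

\begin{proof}
Let $C$ be the closure of a countably infinite subset of a SAU space $X$. Each point of $C$ is the limit of an ultrafilter on that subset, so $|C|\le\lambda$. List $[C]^\omega=\{S_\xi:\xi<\lambda\}$, with repetitions allowed. For $E\in[\lambda]^{\le\omega}$ the set $C\cap\bigcap_{\xi\in E}\overline{S_\xi}$ is infinite by Proposition \ref{prop:basic}(b). Choose disjoint open sets $W_E$ and $W'_E$ that both meet it.

Let $A\subseteq X$ be infinite. Then $\overline{A}\cap C$ is infinite, so it contains some $S_\xi$. If $\xi\in E$, then $W_E$ and $W'_E$ both meet $\overline{S_\xi}\subseteq\overline{A}$. Being open, they both meet $A$.
\end{proof}

\begin{remark}
\label{rem:bound}
For a cone-splitting family the map $b\mapsto\{E:b\in W_E\}$ is finite-to-one. This recovers the bound $|X|\le 2^\lambda$ from \cite{JSS}.
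\end{remark}

Cone-splitting families are analogous to the colorings of $\omega_2\times\omega_1$ that Prikry \cite{Prikry} forced in order to refute a polarized partition relation. Such colorings are known to be ruled out by strongly saturated ideals on $\omega_1$ (see \cite{Laver}). The next proof follows the same pattern.

\begin{theorem}
\label{thm:dense}
If there is a proper, countably complete, fine, $\lambda$-dense ideal on $[\lambda]^{\le\omega}$, then every SAU space has cardinality at most $2^\cc$.
\end{theorem}

\begin{proof}
Let $\I$ be such an ideal and let $\cD$ witness its density. Suppose that $X$ is SAU and $|X|>\lambda$, and fix a cone-splitting family on $X$. For $b\in X$ put
\[
Z^0_b=\{E:b\notin W_E\},\qquad Z^1_b=\{E:b\in W_E\}.
\]
One of these sets is positive, so there are $i_b<2$ and $D_b\in\cD$ with $D_b\setminus Z_b^{i_b}\in\I$. Since $|X|>\lambda$, the pair $(i_b,D_b)$ has a constant value $(i,D)$ on some $A\in[X]^\omega$. Let $\xi$ be given for $A$ by the splitting property. As $\I$ is countably complete and fine, there is
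\[
E\in D\cap\bigcap_{b\in A}Z^i_b
\]
with $\xi\in E$. Then $A$ is contained in $W_E$ or disjoint from it, contrary to the choice of $\xi$.
\end{proof}

Without large cardinals we obtain a slightly weaker bound. For a set $S$, let $\bC(S)$ be the poset of partial functions from $S$ to $2$ of cardinality at most $\omega_1$.

\begin{theorem}
\label{thm:cohen}
Assume GCH and let $\theta\ge\omega_4$ be regular. Then $\bC(\theta)$ forces that $2^\cc=\omega_2$, $2^{2^\cc}=\theta$ and every SAU space has cardinality at most $\omega_3$.
\end{theorem}

\begin{proof}
The poset has the $\omega_3$-chain condition and adds no $\omega_1$-sequences of ordinals. The cardinal arithmetic is standard. In particular, $\lambda=\omega_2$ and the set $[\lambda]^{\le\omega}$ do not change.

A cone-splitting family can be restricted to any subset of its underlying set. So, by Proposition \ref{prop:split}, it is enough to refute the assumption that some condition $p$ forces $\{\dot W_E:E\in[\lambda]^{\le\omega}\}$ to be cone-splitting on $\omega_4$.

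For $b<\omega_4$ let $\dot Z_b$ be a nice name for $\{E:b\in\dot W_E\}$. It is a $\bC(S_b)$-name for some $S_b\subseteq\theta$ of cardinality $\omega_2$ containing the domain of $p$. Since $\omega_3^{\omega_2}=\omega_3$, there are $\omega_4$ indices $b$ for which the sets $S_b$ form a $\Delta$-system. Let $R$ be its root. The pairs $(S_b,\dot Z_b)$ have at most $2^{\omega_2}=\omega_3$ isomorphism types over $R$. Hence there are distinct indices $b_n$, $n\in\omega$, in the $\Delta$-system and bijections $S_{b_0}\to S_{b_n}$ that fix $R$ pointwise and carry $\dot Z_{b_0}$ to $\dot Z_{b_n}$.

Work in an extension by a $\bC(R)$-generic filter containing $p$, and put $\bQ=\bC(S_{b_0}\setminus R)$. The bijections identify $\bC(\bigcup_nS_{b_n}\setminus R)$ with the full support product $\bQ^\omega$. There is a single $\bQ$-name $\dot Z$ whose value under the $n$th factor is $Z_{b_n}$. We claim the following.
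\begin{itemize}
\item[$(**)$] For each $q\in\bQ$ there are $\xi<\lambda$ and $q_n\le q$, $n\in\omega$, such that for every $E\ni\xi$ some $q_n$ forces $E\in\dot Z$ and some $q_m$ forces $E\notin\dot Z$.
\end{itemize}
Indeed, in the full extension there is $\xi$ such that every $E\ni\xi$ belongs to some but not all of the sets $Z_{b_n}$. This statement is absolute to the extension by $\bQ^\omega$. So some condition $(q_n)_{n\in\omega}\le(q,q,\ldots)$ forces it for a particular $\xi$. Let $E\ni\xi$. If no $q_n$ forced $E\in\dot Z$, we could extend every $q_n$ to force $E\notin\dot Z$. The resulting condition of $\bQ^\omega$ would force that $E$ lies in no $Z_{b_n}$, which is impossible. The other case is symmetric, so $(**)$ holds.

Apply $(**)$ to the trivial condition to get $\xi$ and $(q_n)_{n\in\omega}$. Then apply it to each $q_n$ to get $\xi_n$ and $(q_{n,m})_{m\in\omega}$. Let $E=\{\xi\}\cup\{\xi_n:n\in\omega\}$. Some $q_n$ forces $E\in\dot Z$, while some $q_{n,m}\le q_n$ forces $E\notin\dot Z$. This is a contradiction.
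\end{proof}

\section{From stratifications to spaces}
\label{sec:strat}

All results of this section are theorems of ZFC. We start with the space that will serve as the core of our large examples. The construction is that of \cite{JSSS}, with one change: we do not require the sets accumulating to an ordinal $\alpha$ to lie below $\alpha$. That requirement is what makes their space scattered, and the Hausdorff property does not depend on it.

\begin{theorem}
\label{thm:core}
For every infinite cardinal $\kappa=\kappa^\omega\le 2^\cc$ there is a crowded, locally countable SAU space of cardinality $\kappa$.
\end{theorem}

\begin{proof}
List $[\kappa]^\omega\times[\kappa]^\omega=\{(A^0_\alpha,A^1_\alpha):\alpha<\kappa\}$. By (W1), there are ultrafilters $u^i_\alpha$ on $\kappa$, for $\alpha<\kappa$ and $i<2$, that are copies of pairwise non-isomorphic weak P-points and satisfy $A^i_\alpha\in u^i_\alpha$. Declare $U\subseteq\kappa$ open if
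\[
U\in u^0_\alpha\cap u^1_\alpha\quad\text{for all }\alpha\in U.
\]
This is a topology. Each $\alpha$ is an accumulation point of both $A^0_\alpha$ and $A^1_\alpha$. Hence the space is crowded and any two infinite closed sets meet. It remains to separate distinct points $\alpha,\beta$ by countable open sets.

Take a countable $M\subseteq\kappa$ containing $\alpha$ and $\beta$ such that $A^0_\gamma\cup A^1_\gamma\subseteq M$ for all $\gamma\in M$. By (W2) and (W3), there are pairwise disjoint sets $B^i_\gamma\in u^i_\gamma$, for $\gamma\in M$ and $i<2$, contained in $M\setminus\{\alpha,\beta\}$. Call $\gamma$ the parent of each element of $B^0_\gamma\cup B^1_\gamma$. Let $U_\alpha$ consist of $\alpha$ and all its descendants, and define $U_\beta$ in the same way. Both sets are countable and open.

Every point has at most one parent, while $\alpha$ and $\beta$ have none. So the sequence of successive ancestors of a point is unique, and it cannot end both at $\alpha$ and at $\beta$. Thus $U_\alpha\cap U_\beta=\emptyset$.
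\end{proof}

\begin{remark}
Theorem \ref{thm:core} answers (Q2) in the affirmative.
\end{remark}

Next we describe the structure that allows a large set to be attached to the core.

\begin{definition}
A \emph{stratification} of a set $L$ with index set $N$ consists of families $\cA_\nu\subseteq[L]^\omega$ and functions $e_\nu:L\to\omega$, for $\nu\in N$, and of functions $c_E:L\to E$, for nonempty $E\in[N]^{\le\omega}$, such that:
\begin{itemize}
\item[(S1)] each $\cA_\nu$ is closed under infinite subsets, and every infinite subset of $L$ contains a member of some $\cA_\nu$;
\item[(S2)] $e_\nu$ is injective on every $A\in\cA_\nu$;
\item[(S3)] if $\nu\in E$ and $A\in\cA_\nu$, then $c_E(b)=\nu$ for all but finitely many $b\in A$.
\end{itemize}
We call the members of the families $\cA_\nu$ \emph{promises} and the functions $c_E$ \emph{coordinates}.
\end{definition}

Condition (S3) says that coordinates converge along promises to prescribed values. It plays the role of conditions (P3) and (P6) in the proof of \cite[Theorem 5.1]{KL}.

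\begin{theorem}
\label{thm:space}
Suppose that a set of cardinality $\kappa>\lambda$ has a stratification with at most $\lambda$ indices. Then there exist:
\begin{itemize}
\item[(a)] a crowded SAU space of cardinality $\kappa$,
\item[(b)] a SAU space of cardinality $\kappa$ in which every point is a $G_\delta$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix a stratification of $L$ with index set $N$, where $|L|=\kappa$ and $|N|\le\lambda$. A stratification restricts to every subset of $L$, and we begin by shrinking $L$ twice.

By (S1) and (S2), there is no infinite set on which all the functions $e_\nu$ are constant. So we may assume that these functions separate the points of $L$. Call a set \emph{basic} if it is an intersection of countably many fibers of the functions $e_\nu$ and $c_E$. There are at most $\lambda^\omega=\lambda$ basic sets. Removing from $L$ all basic sets of cardinality at most $\lambda$ removes at most $\lambda$ points, and afterwards every nonempty basic set is infinite. Hence we may assume that the basic sets form a base of a crowded Hausdorff topology $\tau_0$ on $L$. Basic sets are clopen in $\tau_0$. Let $\tau=\tau_0$ for (a), and let $\tau$ be the discrete topology for (b).

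Let $P$ be the set of all pairs $(\nu,u)$, where $\nu\in N$ and $u$ is a weak P-point on $\omega$. For $y=(\nu,u)\in P$ define a (possibly improper) ideal on $L$ by
\[
\I_y=\{Z\subseteq L: e_\nu[A\cap Z]\notin u\text{ for all }A\in\cA_\nu\}.
\]
These ideals have the following property.
\begin{itemize}
\item[$(\dagger)$] For every countable $Q\subseteq P$ there are pairwise disjoint sets $H_y\in\tau_0$, $y\in Q$, such that $L\setminus H_y\in\I_y$.
\end{itemize}
To see this, let $Q\neq\emptyset$ and let $E$ be the set of all $\nu$ occurring in $Q$. By (W3), choose pairwise disjoint sets $D_u\in u$ for the ultrafilters $u$ occurring in $Q$. For $y=(\nu,u)\in Q$ put
\[
H_y=c_E^{-1}[\{\nu\}]\cap e_\nu^{-1}[D_u].
\]
These sets are $\tau_0$-open and pairwise disjoint. If $A\in\cA_\nu$, then (S3) shows that $e_\nu[A\setminus H_y]\cap D_u$ is finite, so $e_\nu[A\setminus H_y]\notin u$. This proves $(\dagger)$.

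Let $Y$ be the space of cardinality $\lambda$ from Theorem \ref{thm:core}. Since $|P|\le\lambda$, we may assume that $P\subseteq Y$ and $Y\cap L=\emptyset$. Put $X=Y\cup L$ and declare $G\subseteq X$ open if:
\begin{itemize}
\item $G\cap Y$ is open in $Y$ and $G\cap L\in\tau$,
\item $L\setminus G\in\I_y$ for every $y\in G\cap P$.
\end{itemize}
This is a topology, in which the set $L$ is $\I_y$-convergent to $y$ for each $y\in P$. No point of $Y$ is isolated, and $X$ is crowded if $\tau=\tau_0$. It remains to check that:
\begin{itemize}
\item[(i)] $X$ is Hausdorff,
\item[(ii)] any two infinite closed subsets of $X$ meet,
\item[(iii)] if $\tau$ is discrete, then every point of $X$ is a $G_\delta$.
\end{itemize}

\medskip

(i): Members of $\tau$ are open in $X$, so points of $L$ can be separated.

Given two points of $Y$, take disjoint countable neighborhoods $U,U'$ of them that are open in $Y$. Apply $(\dagger)$ to $Q=(U\cup U')\cap P$. Then
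\[
U\cup\bigcup_{y\in U\cap P}H_y\qquad\text{and}\qquad U'\cup\bigcup_{y\in U'\cap P}H_y
\]
are disjoint and open in $X$.

Finally, let $z\in Y$ and $b\in L$. Take a countable $U\ni z$ open in $Y$ and consider the basic set
\[
O=\{b'\in L:e_\nu(b')=e_\nu(b)\text{ for all }(\nu,u)\in U\cap P\}.
\]
For $y=(\nu,u)\in U\cap P$ the set $e_\nu[O]$ is a singleton, so $O\in\I_y$. Hence $O$ and $U\cup(L\setminus O)$ are disjoint open neighborhoods of $b$ and $z$.

\medskip

(ii): If $C$ is closed in $X$, then $C\cap Y$ is closed in the SAU space $Y$. So it suffices to show that $C\cap Y$ is infinite whenever $C\cap L$ is. In that case, by (S1), $C$ contains some $A\in\cA_\nu$. By (S2), $e_\nu[A]$ is infinite, so it belongs to infinitely many weak P-points $u$. For each of them $A\notin\I_{(\nu,u)}$. Thus every neighborhood of $(\nu,u)$ meets $A$, and $(\nu,u)\in C$.

\medskip

(iii): Points of $L$ are isolated. Let $z\in Y$, take a countable $U\ni z$ open in $Y$, and apply $(\dagger)$ to $Q=U\cap P$. For $m\in\omega$ the set
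\[
G_m=U\cup\bigcup_{(\nu,u)\in Q}\{b\in H_{(\nu,u)}:e_\nu(b)\ge m\}
\]
is open in $X$. Each $b\in L$ lies in at most one of the sets $H_y$, so $\bigcap_mG_m=U$. Removing the countably many points of $U\setminus\{z\}$, we see that $\{z\}$ is a $G_\delta$.
\end{proof}

\section{Main result}
\label{sec:main}

We now force a large stratification with few indices.

\begin{theorem}
\label{thm:main}
Assume $2^\cc=\cc^+$, and let $\kappa$ be an infinite cardinal with $\kappa^{\cc^+}=\kappa$. There is a cardinal-preserving forcing extension, with no new $\cc$-sequences of ordinals, in which $2^{2^\cc}=\kappa$ and there exist:
\begin{itemize}
\item[(a)] a crowded SAU space of cardinality $2^{2^\cc}$,
\item[(b)] a SAU space of cardinality $2^{2^\cc}$ in which every point is a $G_\delta$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\lambda=\cc^+<\kappa$. A condition $p\in\bP$ is a stratification $(\cA^p_\nu,e^p_\nu,c^p_E)$ of a set $L_p\subseteq\kappa$ with an index set $N_p\subseteq\lambda$, where $|L_p|\le\cc$ and $|N_p|\le\cc$. We put $\cA^p_\nu=\emptyset$ for $\nu\notin N_p$. Let $q\le p$ if:
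\begin{itemize}
\item[(O1)] $L_q\supseteq L_p$ and $N_q\supseteq N_p$,
\item[(O2)] $e^q_\nu$ extends $e^p_\nu$ and $c^q_E$ extends $c^p_E$, for all $\nu\in N_p$ and all nonempty $E\in[N_p]^{\le\omega}$,
\item[(O3)] $\cA^q_\nu\cap[L_p]^\omega=\cA^p_\nu$ for all $\nu<\lambda$.
\end{itemize}
This is a partial order of cardinality $\kappa$, whose largest element is the empty stratification. We will prove that:
\begin{itemize}
\item[(F1)] for all $b<\kappa$ and $\nu<\lambda$, the conditions $p$ with $b\in L_p$ and $\nu\in N_p$ are dense,
\item[(F2)] $\bP$ has the $\lambda^+$-chain condition,
\item[(F3)] every decreasing sequence in $\bP$ of length less than $\lambda$ has a lower bound.
\end{itemize}

\medskip

Let us first derive the theorem from these properties. Let $G$ be $\bP$-generic. By (F2) and (F3), cardinals are preserved and no $\cc$-sequences of ordinals are added. So $\cc$ and $\lambda=2^\cc$ keep their values. By (F1) and (F3), for any countable $A\subseteq\kappa$ and $E\subseteq\lambda$ in $V[G]$ there is $p\in G$ with $A\subseteq L_p$ and $E\subseteq N_p$.

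Define $\cA_\nu$, $e_\nu$ and $c_E$ as the unions of the corresponding objects over $p\in G$. Each instance of (S1)--(S3) can be checked inside a single condition from $G$. Hence we get a stratification of $\kappa$ with index set $\lambda$, and Theorem \ref{thm:space} gives the required spaces of cardinality $\kappa$. Now $2^\lambda\ge\kappa$ by Remark \ref{rem:bound}. Conversely, by (F2) there are at most $\kappa^\lambda=\kappa$ nice names for subsets of $\lambda$. Thus $2^\lambda=\kappa$ in $V[G]$.

\medskip

(F1): To add a point $b$ to $L_p$, extend all functions arbitrarily and keep the same promises. To add a new index $\nu$, put $\cA_\nu=\emptyset$, let $e_\nu$ and $c_{\{\nu\}}$ be constant, and put $c_{E\cup\{\nu\}}=c_E$ for nonempty $E\in[N_p]^{\le\omega}$.

\medskip

(F2): Consider $\lambda^+$ conditions. Since $\lambda^\cc=\lambda$, we may assume that they have the same index set $N$ and that the sets $L_p$ form a $\Delta$-system with root $R$. They have at most $2^\cc=\lambda$ isomorphism types over $R$ and $N$. So for two of them, say $p$ and $q$, there is a bijection $L_p\to L_q$ that fixes $R$ pointwise and carries $\cA^p_\nu,e^p_\nu,c^p_E$ to $\cA^q_\nu,e^q_\nu,c^q_E$, for all $\nu$ and $E$.

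In particular, the functions of $p$ and $q$ agree on $R$, and $\cA^p_\nu\cap[R]^\omega=\cA^q_\nu\cap[R]^\omega$. On $L_p\cup L_q$ put
\[
\cA_\nu=\cA^p_\nu\cup\cA^q_\nu,\qquad e_\nu=e^p_\nu\cup e^q_\nu,\qquad c_E=c^p_E\cup c^q_E .
\]
Every infinite subset of $L_p\cup L_q$ has an infinite part in $L_p$ or in $L_q$, so (S1) holds. Conditions (S2) and (S3) are inherited. The result is a common extension of $p$ and $q$ with index set $N$.

\medskip

(F3): It suffices to consider a decreasing sequence $(p_\alpha)_{\alpha<\gamma}$, where $\gamma\le\cc$ is an infinite regular cardinal. Denote the components of $p_\alpha$ by $L_\alpha,N_\alpha,\cA^\alpha_\nu,e^\alpha_\nu,c^\alpha_E$. Put $L=\bigcup_\alpha L_\alpha$ and $N=\bigcup_\alpha N_\alpha$. For $\nu\in N$ define $\cA_\nu$ and $e_\nu$ by taking unions. Define $c_E$ in the same way whenever $E$ is contained in some $N_\alpha$. These objects satisfy (S2) and (S3), and $\cA_\nu\cap[L_\alpha]^\omega=\cA^\alpha_\nu$ for all $\alpha$.

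If $\gamma>\omega$, then every countable subset of $L$ or of $N$ appears at some stage, so we already have a lower bound. Assume that $\gamma=\omega$. Then some coordinates may still be undefined, and (S1) may fail. We deal with these two problems in turn.

\medskip

\textbf{Step 1: new coordinates that respect the old promises.}

Let $E\in[N]^{\le\omega}$ be contained in no $N_n$. For $b\in L$ let $n(b)=\min\{n:b\in L_n\}$. If $E\cap N_{n(b)}\neq\emptyset$, put
\[
c_E(b)=c^{\,n(b)}_{E\cap N_{n(b)}}(b).
\]
Otherwise let $c_E(b)$ be any element of $E$.

To verify (S3), let $\nu\in E$ and $A\in\cA^m_\nu$ for some $m$. Then $A$ is the union of the sets $A_n=\{b\in A:n(b)=n\}$ for $n\le m$. If $A_n$ is infinite, then by (S1) and (O3) we have
\[
A_n\in\cA^m_\nu\cap[L_n]^\omega=\cA^n_\nu .
\]
In particular $\nu\in E\cap N_n$, and (S3) for $p_n$ gives $c_E(b)=\nu$ for all but finitely many $b\in A_n$. There are only finitely many sets $A_n$, so the same holds for $A$.

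\medskip

\textbf{Step 2: new promises.}

Call $B\in[L]^\omega$ \emph{thin} if $B\cap L_n$ is finite for every $n$. Let $\cB$ be a maximal almost disjoint family of thin sets (it may be finite or empty). As $|\cB|\le\cc$ and $|N|\le\cc$, we can choose distinct indices $\nu_B\in\lambda\setminus N$ for $B\in\cB$. Put $\cA_{\nu_B}=[B]^\omega$ and let $e_{\nu_B}:L\to\omega$ be any function that is injective on $B$.

We must define $c_E$ for the sets
\[
E=E_0\cup\{\nu_{B_i}:i<k\},
\]
where $E_0\in[N]^{\le\omega}$, $0<k\le\omega$ and the sets $B_i\in\cB$ are distinct. Let
\[
B'_i=B_i\setminus\Big(L_i\cup\bigcup_{j<i}B_j\Big),\qquad B'=\bigcup_{i<k}B'_i .
\]
The sets $B'_i$ are pairwise disjoint and $B_i\setminus B'_i$ is finite. Moreover, $B'\cap L_n$ is finite for every $n$, because only the thin sets $B'_i$ with $i<n$ can meet $L_n$. Define
\[
c_E(b)=\begin{cases}
\nu_{B_i}, & \text{if }b\in B'_i,\\
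c_{E_0}(b), & \text{if }b\notin B'\text{ and }E_0\ne\emptyset,\\
\nu_{B_0}, & \text{if }b\notin B'\text{ and }E_0=\emptyset.
\end{cases}
\]
Clearly (S3) holds for the indices $\nu_{B_i}$. If $\nu\in E_0$ and $A\in\cA_\nu$, then $A$ is contained in some $L_n$, so $A\cap B'$ is finite. Thus $c_E$ and $c_{E_0}$ agree at all but finitely many points of $A$, and (S3) holds for $\nu$ as well.

Next we check (S1). Let $A\subseteq L$ be infinite. If some $A\cap L_n$ is infinite, then $A$ contains a promise of $p_n$. Otherwise $A$ is thin. Then $A\cap B$ is infinite for some $B\in\cB$, so $A\cap B\in\cA_{\nu_B}$.

We have obtained a stratification of $L$ with index set $N\cup\{\nu_B:B\in\cB\}$, and it is a condition. It satisfies (O1) and (O2) with respect to every $p_n$. It also satisfies (O3), since the new promises are thin and hence not contained in $L_n$. So it is a lower bound of $(p_n)_{n\in\omega}$.
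\end{proof}

\begin{corollary}\
\label{cor:independence}
\begin{itemize}
\item[(a)] If ZFC is consistent, then so is ZFC + GCH + ``there is a crowded SAU space of cardinality $2^{2^\cc}$''.
\item[(b)] If ZFC is consistent, then the existence of a SAU space of cardinality $2^{2^\cc}$ is independent of ZFC.
\item[(c)] If ZFC with a huge cardinal is consistent, then the existence of a SAU space of cardinality greater than $2^\cc$ is independent of ZFC + CH + $2^{\omega_1}=\omega_2$.
\end{itemize}
\end{corollary}

\begin{proof}
(a): Apply Theorem \ref{thm:main} with $\kappa=\omega_3$ over a model of GCH. The forcing has cardinality $\omega_3$, so $2^\mu=\mu^+$ is also preserved for $\mu\ge\omega_3$.

(b): Combine (a) with Theorem \ref{thm:cohen}.

(c): In the model from Theorem \ref{thm:eskew} we have $\lambda=\omega_2$, so Theorem \ref{thm:dense} applies there. Combine this with (a).
\end{proof}

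\begin{corollary}
\label{cor:free}
It is consistent with GCH that some Hausdorff space $X$ satisfies $F(X)=\omega$ and $F(X_\delta)=2^{2^\cc}$.
\end{corollary}

\begin{proof}
Work in the model used for Corollary \ref{cor:independence}(a) and take $X$ from Theorem \ref{thm:main}(b). A free sequence of length $\omega+\omega$ would give two disjoint infinite closed sets, so $F(X)=\omega$. The space $X_\delta$ is discrete, so $F(X_\delta)=|X|=2^{2^\cc}$.
\end{proof}

\begin{remark}
Corollary \ref{cor:independence} settles (Q1). Corollary \ref{cor:free} shows that the improvement asked for in (Q3) cannot be proved in ZFC.
\end{remark}

\section{Concluding remarks}
\label{sec:last}

For a cardinal $\kappa>2^\cc$, consider the following statements:
\begin{itemize}
\item[(1)] $\kappa$ has a stratification with at most $2^\cc$ indices,
\item[(2)] there is a SAU space of cardinality $\kappa$,
\item[(3)] $\kappa$ carries a cone-splitting family.
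\end{itemize}
By Theorem \ref{thm:space} and Proposition \ref{prop:split}, (1) implies (2) and (2) implies (3). We have not been able to reverse either implication. A reversal would characterize the sizes of large SAU spaces in purely combinatorial terms.

Our results also leave the following questions open.
\begin{itemize}
\item Are large cardinals needed to get a model in which all SAU spaces have cardinality at most $2^\cc$?
\item Is there a SAU space of cardinality $\omega_3$ in the constructible universe?
\item Is it consistent that $F(X_\delta)\le 2^\cc$ for every Hausdorff space $X$ with $F(X)=\omega$? Theorem \ref{thm:dense} gives this only for SAU spaces.
\end{itemize}

\end{document}
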